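\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathsf T}
\newcommand{\BB}{\mathbf B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Coro}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Generic extremals and the geodesic dimension]{Ampleness of generic extremals of affine control systems and metric independence of the geodesic dimension}
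\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curvature of an affine optimal control problem, in the sense of Agrachev, Barilari and Rizzi, is defined along \emph{ample} extremals. These authors asked whether a generic initial covector gives such an extremal, and proved this for linear-quadratic and sub-Riemannian problems. We answer their question for all smooth control-affine systems and all Tonelli Lagrangians. At every point where the weak H\"ormander condition holds, the non-ample covectors lie in a countable union of hypersurfaces.

We then determine the growth vector of a generic extremal. On an open dense set of points, which does not depend on the cost, it is the largest growth vector attained by any admissible curve. Consequently, on this set the \emph{geodesic dimension} and the generic \emph{Young diagram} of a sub-Riemannian structure of any step depend only on the distribution. In particular, the geodesic dimension of a Carnot group does not depend on the scalar product. The restriction to an open dense set is necessary: we give a step $2$ distribution with two metrics whose geodesic dimensions at one point are $85$ and $87$.
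\end{abstract}

\maketitle

\section{Introduction}

We study the linearization of a control-affine system along the normal extremals of a variational problem. The extremals issuing from a point form a finite-dimensional family, which depends on the cost, inside the infinite-dimensional space of admissible curves. We prove that a generic member of this family nevertheless has a controllable linearization whenever some admissible curve does (Theorem \ref{thmA}). Away from a nowhere dense set of initial points, it even has the same controllability indices as a generic admissible curve (Theorem \ref{thmB}).

The first result settles a question left open in \cite{ABR}. The second shows that the geodesic dimension, which is defined by the contraction of volume along geodesics, is at generic points an invariant of the distribution alone (Corollary \ref{cor_dim}). For step $2$ Carnot groups this is contained in \cite{SZ}. Our argument needs no group structure and no restriction on the step.

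\subsection{Flags of admissible curves and the geodesic dimension}

Let $f_0,\dots,f_m$ be vector fields on an $n$-dimensional manifold $M$. All data are $C^\infty$, and the fields need not be linearly independent. Consider the system
\begin{equation}\label{sys}
\dot x=f(x,u):=f_0(x)+\sum_{a=1}^m u^af_a(x),\qquad u\in\R^m .
\end{equation}
Let $\fL$ be the Lie algebra generated by the fields $(\ad f_0)^jf_a$ with $j\ge0$ and $1\le a\le m$, and let $\fL(x)\subset T_xM$ be the space of its values at $x$. The \emph{weak H\"ormander condition} at $x$ is the equality $\fL(x)=T_xM$.

Given a smooth control $u(t)$, let $\gamma$ be the trajectory with $\gamma(0)=x$. Let $P(t)\colon T_xM\to T_{\gamma(t)}M$ be the differential of the flow of the time-dependent field $f(\cdot,u(t))$.

\begin{Def}[{\cite[Chapter 3]{ABR}}]\label{def_flag}
The \emph{flag} of $(\gamma,u)$ at $t=0$ consists of $F^0=0$ and the spaces
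\[
F^i=\spn\Bigl\{\frac{d^j}{dt^j}\Big|_{t=0}P(t)^{-1}f_a(\gamma(t)):\ 0\le j<i,\ 1\le a\le m\Bigr\}\subset T_xM .
\]
The numbers $k_i=\dim F^i$ form the \emph{growth vector}. The curve is \emph{ample} if $F^i=T_xM$ for some $i$. It is \emph{equiregular} if its growth vector is the same at all times near $0$. In that case the numbers $k_i-k_{i-1}$ are the lengths of the columns of its \emph{Young diagram}.
\end{Def}

A \emph{Tonelli Lagrangian} is a function $L(x,u)$ that is superlinear in $u$ and has positive definite Hessian $L_{uu}$. For $\lambda\in T_x^*M$, the function $u\mapsto\langle\lambda,f(x,u)\rangle-L(x,u)$ has a unique maximum point, which depends smoothly on $\lambda$. The maximal value $H(\lambda)$ is the Hamiltonian, and the \emph{normal extremals} are the trajectories of its flow. Thus each $\lambda\in T_x^*M$ determines a smooth control and an admissible curve. We denote its flag and growth vector by $F^i_\lambda$ and $k_i(\lambda)$, and call $\lambda$ ample if this curve is ample.

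A sub-Riemannian structure $(M,D,g)$ is locally the case where $f_0=0$, the fields $f_1,\dots,f_m$ form a frame of a bracket-generating distribution $D$, and $L=\frac12g(f,f)$. Its \emph{geodesic dimension} at $x$ is
\begin{equation}\label{geodim}
\cN_x(g)=\min_{\lambda\text{ ample}}\ \sum_{i\ge1}(2i-1)\bigl(k_i(\lambda)-k_{i-1}(\lambda)\bigr)
=\min_{\lambda\text{ ample}}\Bigl(n+2\sum_{i\ge1}\bigl(n-k_i(\lambda)\bigr)\Bigr),
\end{equation}
where $\lambda$ ranges over $T_x^*M$ \cite[Definitions 5.44 and 5.47]{ABR}.

This number has a metric meaning. Take a bounded set of positive volume on which the squared distance from $x$ is smooth, and contract it towards $x$ along geodesics with ratio $t$. Its volume then decays like $t^{\cN_x(g)}$ \cite[Theorem D]{ABR}. The geodesic dimension is also a lower bound for the dimension parameter in the measure contraction property \cite{Rizzi}.

\subsection{Review of known results}

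The curvature theory of \cite{ABR} applies only to ample extremals. In the discussion after \cite[Proposition 3.6]{ABR} the following question is raised, and the existence of an ample extremal is then taken as an assumption.

\begin{Quest}\label{Q1}
Assume the weak H\"ormander condition. Is a generic covector of $T_x^*M$ ample?
\end{Quest}

The following was known.
\begin{enumerate}
\item The answer is positive for linear-quadratic problems and for sub-Riemannian structures; see \cite{ABR}, in particular Proposition 5.23. The sub-Riemannian proof uses the nilpotent approximation and Agrachev's theorem on the smoothness points of the distance \cite{Agr}. A sub-Finsler counterpart is treated in the recent preprint \cite{SF}. That setting has no drift, and we claim no priority for Theorem \ref{thmA} there.
\item For quadratic costs with drift, under growth assumptions, Barilari and Boarotto \cite{BB} proved that the value function is smooth on an open dense subset of the interior of the attainable set. This gives extremals that are not abnormal on a fixed time interval. For smooth data, that property is weaker than ampleness.
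\item Sontag \cite{Sontag} and Coron \cite{Coron} proved controllability of the linearization along generic \emph{controls}. This says nothing about a given finite-dimensional family of controls.
\end{enumerate}

Once ample extremals exist, one wants to know their Young diagram, the basic discrete invariant of their Jacobi curves \cite{ZL}. The flag of a given curve does not involve the cost, as is stressed in \cite{ABP}. However, the cost decides which curves enter the minimum in \eqref{geodim}. This leads to a second question, which we have not found stated explicitly.

\begin{Quest}\label{Q2}
Do the Young diagram of a generic extremal and the geodesic dimension depend on the metric?
\end{Quest}

For step $2$ Carnot groups, Nicolussi Golo and Zhang \cite{NGZ} gave a method for computing the geodesic dimension. Sinkule and Zelenko \cite[Lemma F.1]{SZ} identified the generic growth vector of such a group with an invariant of its Lie algebra, so that it does not depend on the scalar product. For other step $2$ structures they obtained an inequality, which can be strict \cite[Remark F.2]{SZ}. We know of no earlier result covering all step $2$ distributions, or all Carnot groups.

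\subsection{Main results}

A subset of $T_x^*M$ is \emph{thin} if it is contained in a countable union of smooth hypersurfaces. A property holds for a \emph{generic} covector if it holds outside a closed thin set. It then holds on an open dense set of full measure.

\begin{theorem}\label{thmA}
For every system \eqref{sys}, every Tonelli Lagrangian and every point $x\in M$, a generic $\lambda\in T_x^*M$ satisfies $\bigcup_iF^i_\lambda=\fL(x)$. In particular, if the weak H\"ormander condition holds at $x$, then a generic covector of $T_x^*M$ is ample. If it fails, then no admissible curve issuing from $x$ is ample.
\end{theorem}

Let $\kappa_i(x)$ be the maximum of $k_i$ over \emph{all} smooth controls, the initial point being $x$. We call $x$ \emph{regular} if it has a neighborhood on which all the functions $\kappa_i$ are constant. These notions do not involve $L$.

\begin{theorem}\label{thmB}
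The regular points form an open dense subset of $M$. If $x$ is regular, then for every Tonelli Lagrangian a generic $\lambda\in T_x^*M$ gives an equiregular extremal with
\[
k_i(\lambda)=\kappa_i(x)\qquad\text{for all }i .
\]
\end{theorem}

For a bracket-generating distribution $D$, the numbers $\kappa_i(x)$ do not depend on the frame (Lemma \ref{functor}). By Theorem \ref{thmA} they equal $n$ for large $i$. Put
\[
\cN_x(D)=n+2\sum_{i\ge1}\bigl(n-\kappa_i(x)\bigr).
\]

\begin{Coro}\label{cor_dim}
Let $D$ be a bracket-generating distribution.
\begin{enumerate}
\item At a regular point $x$, all metrics $g$ on $D$ have the same generic Young diagram, and $\cN_x(g)=\cN_x(D)$.
\item If $D$ is a left-invariant distribution on a Lie group, then this holds at every point, for all metrics, invariant or not.
\item At an arbitrary point, $\cN_x(D)=\min_g\cN_x(g)$.
\end{enumerate}
\end{Coro}

\begin{proof}
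Item (1) follows from Theorem \ref{thmB} and \eqref{geodim}. In the situation of item (2) the functions $\kappa_i$ are constant, so every point is regular.

In item (3) the inequality $\cN_x(g)\ge\cN_x(D)$ is clear. For the converse, choose a horizontal curve $\gamma$ from $x$ with $\dot\gamma(0)\neq0$ and $k_i=\kappa_i(x)$ for all $i$. This amounts to the nonvanishing of finitely many nonzero polynomials in the derivatives of the control (Subsection \ref{jets}), so it is possible. Near $x$, extend $\dot\gamma$ to a section $X$ of $D$ and take a function $\varphi$ with $X\varphi=1$. Choose $g$ so that, near $x$, the field $X$ has unit length and is orthogonal to $D\cap\ker d\varphi$. Then $H(d\varphi)\equiv\frac12$, so the graph of $d\varphi$ is invariant under the Hamiltonian flow. The trajectories in this graph project to integral curves of $X$. Hence $\gamma$ is a normal geodesic of $g$.
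\end{proof}

Bi-Lipschitz equivalent Carnot groups have isomorphic stratified Lie algebras \cite{Pansu}. Item (2) therefore makes the geodesic dimension a bi-Lipschitz invariant of Carnot groups.

The next two corollaries are proved in Section \ref{cor_sec}. The first compares structures whose geodesics need not correspond to each other.

\begin{Coro}[Monotonicity]\label{cor_mono}
Let $(M,D,g)$ and $(M',D',g')$ be sub-Riemannian structures, and let $\pi\colon M\to M'$ be a submersion with $d\pi(D)\subset D'$. If $\pi(x)$ is regular for $D'$, then
\[
\cN_{\pi(x)}(g')-\dim M'\le\cN_x(g)-\dim M .
\]
\end{Coro}

\begin{Coro}[Generic distributions]\label{cor_gen}
Let $2\le m\le n$, and write $n-1=\sigma(m-1)+b$ with $0\le b<m-1$. Suppose that a rank $m$ distribution has a frame whose $\sigma$-jet at $x$ lies outside a certain proper algebraic set. Then for every metric $g$ on this distribution
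\[
\cN_x(g)=1+b(\sigma+1)^2+(m-1-b)\sigma^2 .
\]
\end{Coro}

The regularity assumption in Theorem \ref{thmB} cannot be dropped, nor can it be replaced by equiregularity of the distribution.

\begin{theorem}\label{thmC}
There is a rank $8$ distribution on $\R^{23}$, of step $2$ at every point, with two real analytic metrics $g_0$ and $g_1$ such that $\cN_0(g_0)=87$ and $\cN_0(g_1)=85$.
\end{theorem}

\begin{rk}
The proofs of Theorems \ref{thmA} and \ref{thmB} use $L$ only near the initial point and initial control of the extremal under consideration. They therefore apply also to sub-Finsler norms that are smooth and strongly convex off the zero section, for covectors not annihilating $D$.
\end{rk}

\subsection{The outline of the paper}

Section \ref{lin_sec} expresses the flag through matrices on the space of jets of controls, and computes the leading terms of Jacobi fields.

Section \ref{ample_sec} proves Theorem \ref{thmA}. The vector fields that are formally tangent to the family of extremals from $x$ form a Lie algebra. Convexity of $L$ forces this algebra to contain $f_1,\dots,f_m$, and it then contains $\fL$.

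Section \ref{fields_sec} is the main step towards Theorem \ref{thmB}. It turns each linear relation in the linearized system into a vector field on the jet space that preserves the whole flag. In Section \ref{complete_sec} we show that these fields span a complement to the jets of extremals. Their flows therefore carry the flags of extremals onto an open set of jets, and such a set contains jets of maximal growth.

The remaining corollaries are derived in Section \ref{cor_sec}, and Section \ref{sharp_sec} contains the counterexamples.

\section{The linearized system and the Jacobi equation}\label{lin_sec}

All arguments are local, so we work on a coordinate domain $U\subset\R^n$. Let $B(x)$ be the $n\times m$ matrix with columns $f_1(x),\dots,f_m(x)$. Standard basis vectors are denoted by $\varepsilon_a$.

\subsection{The flag on the space of jets}\label{jets}

For $k\ge-1$ let $J^k=U\times(\R^m)^{k+1}$, with coordinates $(x,u_0,\dots,u_k)$. Here $u_j$ stands for the $j$th derivative of the control. Let $J^\infty$ be the space of infinite sequences $z=(x,u_0,u_1,\dots)$.

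Functions on open subsets of $\R\times J^\infty$ are always smooth and depend on finitely many variables. A function has \emph{order at most $k$} if it depends only on $t,x,u_0,\dots,u_k$. Vector fields are formal sums, acting on such functions as derivations. Set
\[
\TT=\partial_t+f(x,u_0)\cdot\partial_x+\sum_{j\ge0}u_{j+1}\cdot\partial_{u_j},\qquad A=\partial_xf(x,u_0),\qquad \nabla Y=\TT Y-AY,
\]
where $Y$ is a matrix function with $n$ rows. The operators $\TT$ and $\nabla$ raise the order by at most one, and
\begin{equation}\label{leibniz}
\nabla(Yc)=(\nabla Y)c+Y\,\TT c .
\end{equation}
Define
\[
B_j=\nabla^jB,\qquad \BB_i=(B_0\,|\cdots|\,B_{i-1}).
\]
Since $B$ depends only on $x$, the matrix $B_j$ has order at most $j-1$. It is independent of $t$ and polynomial in $u_0,u_1,\dots$.

Along a trajectory $\dot P=AP$, so $\frac{d}{dt}(P^{-1}Y)=P^{-1}\nabla Y$. Hence, if $z$ is the jet of $(\gamma,u)$ at $t=0$, we have the Taylor expansion
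\begin{equation}\label{Cexp}
C(t):=P(t)^{-1}B(\gamma(t))\sim\sum_{j\ge0}B_j(z)\frac{t^j}{j!}.
\end{equation}
Thus $F^i$ is the column space of $\BB_i(z)$. In particular, $k_i$ and $\kappa_i$ are lower semicontinuous. Over each $x$, the equality $k_i=\kappa_i(x)$ holds outside a proper algebraic set of jets.

\begin{Lemma}\label{regular}
The regular points form an open dense set. At a regular point, $\kappa_j=\kappa_n$ for all $j\ge n$.
\end{Lemma}

\begin{proof}
A bounded, integer-valued, lower semicontinuous function is locally constant on an open dense set. It therefore suffices to consider an open set $U'$ on which $\kappa_1,\dots,\kappa_{n+1}$ are constant. Since $0=\kappa_0\le\dots\le\kappa_{n+1}\le n$, we have $\kappa_i=\kappa_{i+1}$ for some $i\le n$.

The jets over $U'$ with $k_i=\kappa_i$ form an open set that is dense in each fiber. On this set $\BB_i$ and $\BB_{i+1}$ have the same constant rank, so locally $B_i=\BB_iS$ with $S$ smooth. Applying $\nabla$ repeatedly and using \eqref{leibniz}, we see that the columns of every $B_j$ lie in $F^i$. By density, $\kappa_j=\kappa_i$ on $U'$ for all $j\ge i$.
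\end{proof}

Thinness will always be obtained from the following standard fact.

\begin{Lemma}\label{thin}
If a smooth function $h$ has nonzero Taylor series at a point, then its zero set is thin in a neighborhood of that point.
\end{Lemma}

\begin{proof}
Some derivative $\partial^\alpha h$ has no zeros near the point. Each zero of $h$ in this neighborhood belongs to one of the hypersurfaces $\{\partial^\beta h=0,\ d(\partial^\beta h)\ne0\}$ with $|\beta|<|\alpha|$.
\end{proof}

\subsection{Leading terms of Jacobi fields}\label{jacobi}

Fix $x\in U$ and $\lambda\in T_x^*M$. Let $\Phi(t,q)$ be the position at time $t$ of the extremal with initial covector $\lambda+q$. With $\cH(x,p,u)=p\cdot f(x,u)-L(x,u)$, the extremals satisfy $\dot x=f$, $\dot p=-\cH_x$ and $\cH_u=0$. Differentiating with respect to $q$ in a direction $\eta$ gives
\[
\delta\dot x=A\,\delta x+B\,\delta u,\qquad
\delta\dot p=-A^\top\delta p-\cH_{xx}\,\delta x-\cH_{xu}\,\delta u,\qquad
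L_{uu}\,\delta u=B^\top\delta p+\cH_{ux}\,\delta x .
\]
Put $\xi=P^{-1}\delta x$, $\zeta=P^\top\delta p$, $v=\delta u$ and $G=L_{uu}^{-1}$. Then
\begin{equation}\label{jac}
\dot\xi=Cv,\qquad \dot\zeta=R_1\xi+R_2v,\qquad v=G\,(C^\top\zeta+R_3\xi),\qquad \xi(0)=0,\quad \zeta(0)=\eta ,
\end{equation}
for certain matrices $R_1,R_2,R_3$ that are smooth in $(t,q)$. Note that $\xi=Z\eta$, where $Z=P^{-1}\partial_q\Phi$.

We read \eqref{jac} as a system of identities in $\Bbbk[[t]]$, in two settings.
\begin{itemize}
\item In the \emph{pointwise setting}, $\Bbbk=\R$. We put $q=0$ and take Taylor series in $t$.
\item In the \emph{formal setting}, $\Bbbk$ is the field of fractions of $\R[[q]]$. We take Taylor series in $(t,q)$ at the origin, and extend $\eta\mapsto(\xi,\zeta,v)$ to $\eta\in\Bbbk^n$ by linearity.
\end{itemize}
In either setting, the $B_j$ are the matrices over $\Bbbk$ given by \eqref{Cexp}, and $F^i\subset\Bbbk^n$ is the column space of $\BB_i$. We write $F^\infty=\bigcup_iF^i$ and $G_0=G|_{t=0}$. Annihilators are denoted by $\perp$.

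\begin{Lemma}\label{leading}
If $\eta\in(F^j)^\perp$, then $v=G_0B_j^\top\eta\,\dfrac{t^j}{j!}+O(t^{j+1})$.
\end{Lemma}

\begin{proof}
By assumption, $C^\top\eta=B_j^\top\eta\,t^j/j!+O(t^{j+1})$. Suppose that $v=O(t^s)$, which is true for $s=0$. By \eqref{jac}, both $\xi$ and $\zeta-\eta$ are $O(t^{s+1})$, and therefore $v=GC^\top\eta+O(t^{s+1})$. If $s<j$, this gives $v=O(t^{s+1})$. For $s=j$ it gives the assertion.
\end{proof}

The pointwise case of the next computation is the one that gives the order of the Jacobian of the exponential map in \cite[Chapter 6]{ABR}. We need the formal case, without assuming ampleness.

\begin{Lemma}\label{rank}
A vector $Y\in\Bbbk((t))^n$ belongs to $Z\bigl(\Bbbk((t))^n\bigr)$ if and only if $\mu\cdot Y=0$ for all $\mu\in(F^\infty)^\perp\subset\Bbbk^n$.
\end{Lemma}

\begin{proof}
If $\mu\in(F^\infty)^\perp$, then $C^\top\mu=0$, so $\mu\cdot\xi=0$ by \eqref{jac}. This proves one inclusion. It remains to show that $Z$ has rank at least $r=\dim F^\infty$.

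For each $j\ge0$, choose vectors in $(F^j)^\perp$ whose classes form a basis of $(F^j)^\perp/(F^{j+1})^\perp$. Let $\eta_1,\dots,\eta_r$ be all these vectors, with $\eta_a$ chosen at step $j_a$. Put $w_a=B_{j_a}^\top\eta_a/j_a!$. The kernel of $B_j^\top$ on $(F^j)^\perp$ is $(F^{j+1})^\perp$. Hence, for each $j$, the vectors $w_a$ with $j_a=j$ are linearly independent. By Lemma \ref{leading} and the first equation of \eqref{jac},
\[
\eta_a\cdot Z\eta_b=t^{j_a+j_b+1}\bigl(\Gamma_{ab}+O(t)\bigr),\qquad \Gamma_{ab}=\frac{w_a\cdot G_0w_b}{j_a+j_b+1}.
\]
The determinant of the matrix $(\eta_a\cdot Z\eta_b)$ is therefore $t^{\sum_a(2j_a+1)}(\det\Gamma+O(t))$. We must show that $\det\Gamma\neq0$.

Since $L_{uu}$ is positive definite, $G_0=S^\top S$ for an invertible matrix $S$ over $\Bbbk$. In the formal setting, $S$ is the Taylor series of a smooth square root. The Hilbert matrix $\bigl(\frac1{i+j+1}\bigr)_{0\le i,j\le\max j_a}$ is positive definite, so it equals $O^\top O$ for a real invertible matrix $O$. Given $0\ne c\in\Bbbk^r$, put $W_j=\sum_{a:\,j_a=j}c_aSw_a$. The vectors $W_j$ are not all zero, and
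\[
c\cdot\Gamma c=\sum_l\Bigl(\sum_jO_{lj}W_j\Bigr)\cdot\Bigl(\sum_jO_{lj}W_j\Bigr).
\]
This is a sum of squares of elements of $\Bbbk$, not all zero. Such a sum is nonzero. In the formal setting, this is seen by clearing denominators and taking the homogeneous terms of lowest degree. Thus $\Gamma c\ne0$.
\end{proof}

\section{Formal tangency and the proof of Theorem \ref{thmA}}\label{ample_sec}

For every vector field $X$ and every trajectory of \eqref{sys},
\begin{equation}\label{bracket}
\frac d{dt}\,P^{-1}X(\gamma)=P^{-1}\Bigl([f_0,X]+\sum_{a=1}^mu^a[f_a,X]\Bigr)(\gamma).
\end{equation}
By induction, $F^i\subset\fL(x)$ for every control and every $i$. This proves the last sentence of Theorem \ref{thmA}. By lower semicontinuity, it also shows that the covectors with $\bigcup_iF^i_\lambda=\fL(x)$ form an open set. We must prove that its complement is thin.

Fix $\lambda\in T_x^*M$ and pass to the formal setting. The derivations $\partial/\partial q_s$ extend to $\Bbbk$ by the quotient rule, and then to $\Bbbk((t))$ coefficientwise. The extensions commute. For $\alpha\in\Bbbk((t))^n$ write $\partial_\alpha=\sum_s\alpha_s\,\partial/\partial q_s$.

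For a vector field $X$ on $U$, let $X(\Phi)$ be the Taylor series of $X\circ\Phi$. Let $\fM$ be the real vector space of those $X$ for which
\begin{equation}\label{tangent}
X(\Phi)=\partial_\alpha\Phi\qquad\text{for some }\alpha\in\Bbbk((t))^n .
\end{equation}
By Lemma \ref{rank}, condition \eqref{tangent} is equivalent to
\begin{equation}\label{cotangent}
\mu\cdot P^{-1}X(\Phi)=0\qquad\text{for all }\mu\in(F^\infty)^\perp .
\end{equation}

\begin{Lemma}\label{closure}
We have $\fL\subset\fM$.
\end{Lemma}

\begin{proof}
By \eqref{Cexp}, the fields $f_1,\dots,f_m$ satisfy \eqref{cotangent}.

Next, let $X(\Phi)=\partial_\alpha\Phi$ and $Y(\Phi)=\partial_\beta\Phi$. By the chain rule,
\[
\partial_\alpha\partial_\beta\Phi=(\partial_xY)(\Phi)\,\partial_\alpha\Phi=\bigl((\partial_xY)X\bigr)(\Phi).
\]
Interchanging $X$ and $Y$ and subtracting, we get $[X,Y](\Phi)=\partial_{\alpha'}\Phi$ with $\alpha'=\partial_\alpha\beta-\partial_\beta\alpha$. So $\fM$ is a Lie algebra.

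Finally, let $X\in\fM$. Differentiate \eqref{cotangent} with respect to $t$, using \eqref{bracket} and the fact that $\mu$ does not depend on $t$. The terms containing $[f_a,X]$ with $a\ge1$ vanish, because these brackets belong to $\fM$. What remains is \eqref{cotangent} for $[f_0,X]$. Hence $\fM$ is invariant under $\ad f_0$, and the lemma follows.
\end{proof}

Now put $t=0$ in \eqref{cotangent}. Since $\Phi(0,q)=x$ and $P|_{t=0}=\mathrm{Id}$, every $\mu\in(F^\infty)^\perp$ annihilates $\fL(x)$. Therefore $\dim_\Bbbk F^\infty\ge\dim\fL(x)$.

Consequently, some minor of size $\dim\fL(x)$ of some $\BB_i$, regarded as a smooth function of the initial covector, has nonzero Taylor series at $\lambda$. This minor vanishes at every covector whose flag does not reach $\fL(x)$. By Lemma \ref{thin}, these covectors form a thin set near $\lambda$. Countably many such neighborhoods cover $T_x^*M$, which proves Theorem \ref{thmA}. \qed

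\section{Vector fields on the jet space that preserve the flag}\label{fields_sec}

No cost is involved in this section.

\begin{Prop}\label{fields}
Let $\ell\ge0$, and let $y_0,\dots,y_\ell$ be $\R^m$-valued functions on an open set $V\subset J^{\ell-1}$ such that
\begin{equation}\label{relation}
B_0y_0+\dots+B_\ell y_\ell=0 .
\end{equation}
Then on the preimage of $V$ in $J^\infty$ there is a vector field $E=\sum_{j\ge\ell}e_j\cdot\partial_{u_j}$ with the following properties.
\begin{enumerate}
\item Each $e_j$ has order at most $j-1$, and $e_\ell=(-1)^\ell(2\ell)!\,y_\ell$.
\item For every $j\ge0$ there are smooth matrix functions $S_{jr}$ such that $E(B_j)=\sum_{r<j}B_rS_{jr}$.
\end{enumerate}
\end{Prop}

For a step $2$ Carnot group with first layer $\mathfrak g_1$, the case $\ell=1$, $j=2$ is the inclusion $[\ker\ad X,\mathfrak g_1]\subset[X,\mathfrak g_1]$ for an element $X\in\mathfrak g_1$ of maximal rank. This is a form of the classical lemma of Flanders \cite{Flanders}; it is \cite[Lemma 3.3]{SZ}, where it underlies the computation of the growth vector. The variations in Step 1 below are familiar from the Brunovsk\'y form of the linearized system \cite{AMP}. Their prolongations are evolutionary vector fields in the sense of \cite{Olver}.

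\begin{proof}
\emph{Step 1: a field commuting with $\TT$.} Put $w_r=t^{2\ell}y_r$ and
\[
v=\sum_{r=0}^\ell(-\TT)^rw_r,\qquad
\xi=-\sum_{r=1}^\ell\sum_{s=0}^{r-1}B_{r-1-s}(-\TT)^sw_r .
\]
By \eqref{leibniz}, the following sum telescopes:
\[
\nabla\sum_{s=0}^{r-1}B_{r-1-s}(-\TT)^sw_r=B_rw_r-B(-\TT)^rw_r .
\]
Summing over $r$ and using \eqref{relation}, we obtain $\nabla\xi=Bv$. Define
\[
\widetilde E=\xi\cdot\partial_x+\sum_{j\ge0}(\TT^jv)\cdot\partial_{u_j}.
\]
For an arbitrary field $Y\cdot\partial_x+\sum_jb_j\cdot\partial_{u_j}$, evaluation on the coordinate functions gives
\begin{equation}\label{adT}
\Bigl[\TT,\ Y\cdot\partial_x+\sum_{j\ge0}b_j\cdot\partial_{u_j}\Bigr]
=(\nabla Y-Bb_0)\cdot\partial_x+\sum_{j\ge0}(\TT b_j-b_{j+1})\cdot\partial_{u_j}.
\end{equation}
In particular, $[\TT,\widetilde E]=0$.

\emph{Step 2: orders of the coefficients.} By the Leibniz rule, $\TT^jv$ is a linear combination, with constant coefficients, of the terms
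\[
t^{2\ell-s}\,\TT^{j+r-s}y_r,\qquad 0\le r\le\ell,\quad 0\le s\le\min(2\ell,\,j+r).
\]
Such a term has order at most $(\ell-1)+j+r-s\le j-1+(2\ell-s)$. Thus
\begin{equation}\label{orders}
\TT^jv=\sum_{c=0}^{2\ell}t^c\,g_{jc},\qquad g_{jc}\text{ independent of $t$ and of order at most }j-1+c .
\end{equation}
A term with $s=2\ell$ requires $j+r\ge2\ell$. Hence $g_{j0}=0$ for $j<\ell$, and $g_{\ell0}=(-1)^\ell(2\ell)!\,y_\ell$. Moreover, $\xi$ is divisible by $t$: it is zero if $\ell=0$, and otherwise it involves at most $\ell-1$ derivatives of the $w_r$.

Let $E$ be the restriction of $\widetilde E$ to $t=0$, so that $e_j=g_{j0}$. Property (1) holds.

\emph{Step 3: a filtration.} For $\nu\in\mathbb Z$, let $\cV_\nu$ be the space of fields
\[
\Bigl(\sum_{r\ge0}B_rc_r\Bigr)\cdot\partial_x+\sum_{j\ge0}b_j\cdot\partial_{u_j},
\]
where the first sum is finite, $c_r$ is divisible by $t^{r+1-\nu}$, and $b_j$ is divisible by $t^{-j-\nu}$. A nonpositive exponent imposes no condition. We claim that
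\begin{equation}\label{filtration}
[\TT,\cV_\nu]\subset\cV_{\nu+1}.
\end{equation}
Indeed, by \eqref{adT} and \eqref{leibniz}, the commutator has the coefficients
\[
c_0'=\TT c_0-b_0,\qquad c_r'=\TT c_r+c_{r-1}\quad(r\ge1),\qquad b_j'=\TT b_j-b_{j+1}.
\]
Since $\TT$ lowers the power of $t$ by at most one, $c_r'$ is divisible by $t^{r-\nu}$ and $b_j'$ by $t^{-j-\nu-1}$. This proves \eqref{filtration}.

\emph{Step 4: invariance of the flag.} Choose $k\ge0$ greater than the order of $\xi$, and fix $1\le a\le m$. Then
\[
\Bigl[\frac{\partial}{\partial u_k^a},\widetilde E\Bigr]=\sum_{j\ge0}\frac{\partial(\TT^jv)}{\partial u_k^a}\cdot\partial_{u_j}.
\]
In \eqref{orders}, only the terms with $c\ge k+1-j$ can depend on $u_k$. So this commutator belongs to $\cV_{-k-1}$. On the other hand, \eqref{adT} gives
\[
(\ad\TT)^{k+1+j}\frac{\partial}{\partial u_k^a}=(-1)^{k+1}(B_j\varepsilon_a)\cdot\partial_x .
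\]
Since $\widetilde E$ commutes with $\TT$, it follows from \eqref{filtration} that
\[
\bigl[(B_j\varepsilon_a)\cdot\partial_x,\ \widetilde E\bigr]\in\cV_j .
\]
The $x$-component of this inclusion reads
\[
(\partial_x\xi)\,B_j\varepsilon_a-\widetilde E(B_j\varepsilon_a)=\sum_rB_rc_r,\qquad c_r\text{ divisible by }t^{r+1-j}.
\]
Put $t=0$. The first term on the left vanishes, because $\xi$ is divisible by $t$. On the right, only the terms with $r<j$ remain. This is property (2).
\end{proof}

\section{Completing the proof of Theorem \ref{thmB}}\label{complete_sec}

The first assertion of the theorem is Lemma \ref{regular}. Fix a regular point $x$ and a Tonelli Lagrangian, and set
\[
\Omega_i=\{\lambda\in T_x^*M:\ k_j(\lambda)=\kappa_j(x)\text{ for all }j\le i\}.
\]
These sets are open, and $\Omega_1=T_x^*M$.

By Lemma \ref{regular}, a jet over a regular point with $k_j=\kappa_j$ for $j\le n$ has $k_j=\kappa_j$ for all $j$. Such jets form an open subset of $J^\infty$. Hence every $\lambda\in\Omega_n$ has the required growth vector and gives an equiregular extremal. It therefore suffices to prove that $\Omega_i\setminus\Omega_{i+1}$ is thin for each $i\ge1$.

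Let $\mathcal J=(\R^m)^i$ be the fiber of $J^{i-1}$ over $x$. The matrix $\BB_{i+1}$ restricts to a polynomial function on $\mathcal J$. Let $z\colon T_x^*M\to\mathcal J$ send a covector to the jet of its extremal control. Fix $\lambda\in\Omega_i$. For $0\le\ell\le i-1$ define
\[
K_\ell=\{y\in\R^m:\ B_\ell y\in F^\ell\},
\]
with $B_\ell$ and $F^\ell$ evaluated at $z(\lambda)$.

\emph{Step 1: flows preserving $F^{i+1}$.} Let $\ell\le i-1$. The matrix $\BB_{\ell+1}$ is a function on $J^{\ell-1}$, and its rank at the jet of our extremal is $\kappa_{\ell+1}(x)$. Since $x$ is regular, this number bounds the rank at all jets over nearby points. So the rank is constant near our jet, and $\ker\BB_{\ell+1}$ is a smooth vector bundle there. Consequently, every $y\in K_\ell$ is the value at our jet of the last component $y_\ell$ of a smooth local solution of \eqref{relation}.

Apply Proposition \ref{fields} to the vectors of a basis of $K_\ell$, for each $\ell\le i-1$. By property (1), the resulting fields induce vector fields $E_1,\dots,E_N$ on a neighborhood of $z(\lambda)$ in $\mathcal J$.

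By property (2), each of these fields satisfies $E(\BB_{i+1})=\BB_{i+1}S$ for a smooth square matrix $S$. We may take $S$ to be a function on $\mathcal J$ by freezing the higher variables, on which the other terms do not depend. Along an integral curve of $E$, this linear differential equation multiplies $\BB_{i+1}$ on the right by an invertible matrix. Thus the flows of $E_1,\dots,E_N$ preserve $F^{i+1}$. For $(\lambda',s)$ near $(\lambda,0)$ in $T_x^*M\times\R^N$, put
\[
\Psi(\lambda',s)=e^{s_1E_1}\circ\dots\circ e^{s_NE_N}\bigl(z(\lambda')\bigr)\in\mathcal J .
\]
Then
\begin{equation}\label{samerank}
k_{i+1}\bigl(\Psi(\lambda',s)\bigr)=k_{i+1}(\lambda').
\end{equation}

\emph{Step 2: $\Psi$ is a submersion at $(\lambda,0)$.} For $0\le\ell\le i-1$, consider the vectors in the image of $d\Psi$ whose components along $u_0,\dots,u_{\ell-1}$ vanish. Let $I_\ell\subset\R^m$ be the space of their $u_\ell$-components. It is enough to show that $I_\ell=\R^m$ for every $\ell$.

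Property (1) of Proposition \ref{fields} gives $K_\ell\subset I_\ell$. Next, the derivative of $z$ in a direction $\eta$ is $(v(0),\dots,v^{(i-1)}(0))$, with $v$ as in \eqref{jac}. So Lemma \ref{leading}, in the pointwise setting, gives
\[
I_\ell\supset G_0B_\ell^\top\bigl((F^\ell)^\perp\bigr)=G_0K_\ell^\perp .
\]
The equality holds because $K_\ell$ is the kernel of the map $\R^m\to\R^n/F^\ell$ induced by $B_\ell$. Since $G_0$ is positive definite, $K_\ell\oplus G_0K_\ell^\perp=\R^m$. Hence $I_\ell=\R^m$.

\emph{Step 3: conclusion.} Let $h$ be a minor of $\BB_{i+1}$ of size $\kappa_{i+1}(x)$ that is a nonzero polynomial on $\mathcal J$. Its Taylor series is nonzero at every point. Since $\Psi$ has a local section through $(\lambda,0)$, the Taylor series of $h\circ\Psi$ at $(\lambda,0)$ is nonzero as well. So for some multi-index $\beta$ the function
\[
h_\beta(\lambda')=\partial_s^\beta(h\circ\Psi)(\lambda',0)
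\]
has nonzero Taylor series at $\lambda$.

Suppose that $\lambda'$ is near $\lambda$ and $k_{i+1}(\lambda')<\kappa_{i+1}(x)$. By \eqref{samerank}, $h(\Psi(\lambda',s))=0$ for all small $s$, and therefore $h_\beta(\lambda')=0$. By Lemma \ref{thin}, the set $\Omega_i\setminus\Omega_{i+1}$ is thin near $\lambda$. As $\lambda\in\Omega_i$ was arbitrary, Theorem \ref{thmB} is proved. \qed

\section{Consequences for sub-Riemannian structures}\label{cor_sec}

In this section $f_0=0$, and $B$ is a local frame of the distribution.

\begin{Lemma}\label{functor}
Let $\pi\colon M\to M'$ be a smooth map with $d\pi(D)\subset D'$, and let $\gamma$ be a smooth horizontal curve. For any frames of $D$ and $D'$, the map $d\pi$ sends the space $F^i$ of $\gamma$ into the space $F^i$ of $\pi\circ\gamma$. In particular, taking $\pi=\mathrm{id}$, the flag does not depend on the frame.
\end{Lemma}

\begin{proof}
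We use primes for objects on $M'$. There is a smooth matrix $c(x)$ with $d\pi_xB(x)=B'(\pi(x))c(x)$, and $\pi\circ\gamma$ has the control $c(\gamma)u$. Differentiate the identity $d\pi_xB(x)u=B'(\pi(x))c(x)u$ with respect to $x$ and evaluate along $\gamma$. With $\Pi(t)=d\pi_{\gamma(t)}$, we get
\[
\dot\Pi+\Pi A=A'\Pi+B'S,\qquad\text{where } S=\partial_x(cu).
\]
Hence $\nabla'(\Pi Y)=\Pi\nabla Y+B'SY$ for every $Y(t)$. By induction and \eqref{leibniz}, $\Pi B_j=\sum_{r\le j}B_r'S_{jr}$ with smooth matrices $S_{jr}(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_mono}]
Since $d\pi$ is onto, Lemma \ref{functor} gives $\dim M'-\kappa_i'(\pi(x))\le\dim M-\kappa_i(x)$ for all $i$. Summing over $i$, we obtain
\[
\cN_{\pi(x)}(D')-\dim M'\le\cN_x(D)-\dim M .
\]
By Corollary \ref{cor_dim}, $\cN_{\pi(x)}(D')=\cN_{\pi(x)}(g')$ and $\cN_x(D)\le\cN_x(g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_gen}]
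Here $f=Bu_0$, so $\nabla(Bu_0)=\TT f-Af=Bu_1$. Comparing with \eqref{leibniz}, we find $B_1u_0=0$. Applying $\nabla^{j-1}$ shows that $B_ju_0\in F^j$ for all $j\ge1$. Thus $k_{j+1}-k_j\le m-1$ on the dense set $u_0\ne0$. Consequently, at every point,
\begin{equation}\label{upper}
\kappa_i\le\min\bigl(n,\ 1+i(m-1)\bigr),\qquad i\ge1 .
\end{equation}
Equality at $x$ for all $i\le\sigma+1$ is a Zariski open condition on the $\sigma$-jet of the frame at $x$.

This condition is nonempty. Write $n-1=n_1+\dots+n_{m-1}$ with $n_a\in\{\sigma,\sigma+1\}$. Take coordinates $\tau$ and $x_{a,j}$, where $1\le a<m$ and $1\le j\le n_a$, and put
\[
f_a=\frac{\partial}{\partial x_{a,1}}\quad(a<m),\qquad
f_m=\frac{\partial}{\partial\tau}+\sum_{a<m}\ \sum_{j<n_a}x_{a,j}\frac{\partial}{\partial x_{a,j+1}} .
\]
For the constant control $\varepsilon_m$ we get $B_j\varepsilon_a=\pm\,\partial/\partial x_{a,j+1}$ when $a<m$ and $j<n_a$. Hence $k_i=1+\sum_a\min(i,n_a)$, which is the right-hand side of \eqref{upper}.

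By lower semicontinuity, equality in \eqref{upper} at $x$ persists near $x$. So $x$ is regular, and the generic Young diagram has rows of lengths $1,n_1,\dots,n_{m-1}$. Corollary \ref{cor_dim} now gives $\cN_x(g)=1+\sum_an_a^2$.
\end{proof}

\section{Sharpness of the assumptions}\label{sharp_sec}

\subsection{Dependence on the metric at a nonregular point}

We prove Theorem \ref{thmC}. Use coordinates $(s,y)\in\R^2\times\R^6$ on $\R^8$. Let $W=\Lambda^2\R^6$, so that $\dim W=15$. Regard $\mu\in W^*$ as a constant $2$-form in the variables $y$, with entries $\mu_{ab}$. The $2$-forms
\[
\omega_\mu=\mu+(\mu_{12}s_1+\mu_{13}s_2)\,ds_1\wedge ds_2
\]
are closed and linear in $\mu$. So there is a polynomial $W$-valued $1$-form $\theta$ on $\R^8$ with $\mu\cdot d\theta=\omega_\mu$ for all $\mu$.

On $\R^8\times W=\R^{23}$, with coordinate $w$ on $W$, let $D=\ker(dw-\theta)$. It has the frame $f_a=\partial_a+\theta_a\cdot\partial_w$, $1\le a\le8$. Since $\omega_\mu$ vanishes nowhere for $\mu\neq0$, the distribution has step $2$ at every point.

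\emph{The growth vector.} Let $\gamma$ be a horizontal curve from the origin, with projection $c(t)=(s(t),y(t))$. For a covector $p$ at the origin, put $h_a(t)=p\cdot P(t)^{-1}f_a(\gamma(t))$, and let $\mu$ be the $W^*$-component of $p$. By \eqref{bracket}, $\dot h_a=\omega_\mu(\dot c,\partial_a)$.

The covector $p$ annihilates $F^{i+1}$ if and only if all $h_a$ are $O(t^{i+1})$. Hence $\rho_i:=23-k_{i+1}$ is the dimension of the space of those $\mu$ that satisfy
\begin{itemize}
\item[(a)] $\mu\bigl(y^{(j)}(0),\cdot\bigr)=0$ for $1\le j\le i$;
\item[(b)] $\bigl(\mu_{12}s_1(t)+\mu_{13}s_2(t)\bigr)\,\dot s(t)=O(t^i)$.
\end{itemize}
The quantity minimized in \eqref{geodim} is $23+2\sum_{i\ge0}\rho_i$.

For $i\le 4$, condition (a) defines a space of dimension at least $\binom{6-i}2$. Since $s(0)=0$, condition (b) is void for $i\le1$. It imposes at most one linear equation for $i=2$, and at most two for $i=3$. So every curve satisfies
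\begin{equation}\label{rho}
\rho_0=15,\qquad\rho_1\ge10,\qquad\rho_2\ge5,\qquad\rho_3\ge1 .
\end{equation}

\emph{The metrics.} Let $g_0$ and $g_1$ be the lifts to $D$ of the Riemannian metrics
\[
ds_1^2+ds_2^2+|dy|^2\qquad\text{and}\qquad e^{2s_2}(ds_1^2+ds_2^2)+|dy|^2 .
\]
For a lifted metric, the normal geodesics project to the trajectories of a charged particle (see, e.g., \cite{Mont}). That is, the covariant acceleration of $c$ is the metric dual of $\omega_\eta(\dot c,\cdot)$, where the constant $\eta\in W^*$ and the initial velocity are arbitrary.

For both metrics these equations split. The $y$-part is $\ddot y=J\dot y$, where $J$ is the skew-symmetric matrix associated with $\eta$. The covariant acceleration of $s$ is $O(t)$, because $s(0)=0$.

For $g_0$ this gives $s(t)=t\dot s(0)+O(t^3)$. Then (b) imposes at most one equation for $i=3$ as well, so $\rho_3\ge2$ for every geodesic of $g_0$. Together with \eqref{rho}, we obtain $\cN_0(g_0)\ge87$ and $\cN_0(g_1)\ge85$.

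To attain these bounds, take $\dot s(0)=(1,0)$ and $\dot y(0)=\varepsilon_6$. Choose $\eta$ so that
\[
J\varepsilon_6=\varepsilon_5,\quad J\varepsilon_5=\varepsilon_4-\varepsilon_6,\quad J\varepsilon_4=\varepsilon_3-\varepsilon_5,\quad J\varepsilon_3=-\varepsilon_4,\quad J\varepsilon_2=J\varepsilon_1=0 .
\]
For $i\le4$, condition (a) then says that $\mu_{ab}=0$ unless $a,b\le6-i$. For both metrics, (b) with $i\ge2$ implies $\mu_{12}=0$, so $\rho_4=0$.

For $g_0$ we have $s=(t,0)+O(t^3)$, and (b) is equivalent to $\mu_{12}=0$ for $i=2,3$. For $g_1$ we have $s=(t,t^2/2)+O(t^3)$. In this case (b) is equivalent to $\mu_{12}=0$ for $i=2$, and to $\mu_{12}=\mu_{13}=0$ for $i=3$. Thus $(\rho_0,\dots,\rho_4)$ equals $(15,10,5,2,0)$ for $g_0$ and $(15,10,5,1,0)$ for $g_1$. These give the values $87$ and $85$. \qed

\subsection{Systems that are not affine in the control}

Both Theorems \ref{thmA} and \ref{thmB} fail for general systems $\dot x=f(x,u)$, whose flag is defined with $B=\partial_uf$. Take
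\[
\dot x_1=u,\qquad\dot x_2=u^2,\qquad L=u^2+u^4 .
\]
Here $C(t)=(1,2u(t))^\top$, so the control $u(t)=t$ is ample from every point. Along a normal extremal the covector $p$ is constant, and $u(t)$ is a critical point of the fixed polynomial $p_1u+p_2u^2-L(u)$. Every smooth normal extremal control is therefore constant, and has $k_i=1$ for all $i\ge1$.

\end{document}
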